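# Wheeled differential operators beyond smooth algebras, and the existence of wheeled BV structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ginzburg and Schedler computed the associated graded of the wheeled differential operators on a smooth associative algebra. We show that their formula characterizes smoothness, and that after one correction it holds whenever the bimodule of double derivations is projective. This covers Calabi–Yau algebras and affine varieties of dimension at least two, and the group algebras of all finitely presented groups. We then solve the existence and classification problem for wheeled Batalin–Vilkovisky (BV) operators on smooth algebras. The only obstruction is an explicit Chern class, and its vanishing is equivalent to the wheeled Calabi–Yau property.

## 1. Results

Let $\Bbbk$ be a field of characteristic zero and $A$ a finitely generated unital $\Bbbk$-algebra. Put
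$$A^e=A\otimes A^{\rm op},\qquad \Omega^1=\ker(A\otimes A\to A),\qquad da=a\otimes1-1\otimes a.$$
Write $\Omega A=T_A\Omega^1$. Call $A$ *smooth* if the bimodule $\Omega^1$ is projective.

The double derivations
$$\mathbb D=\operatorname{Der}(A,A\otimes A)=\operatorname{Hom}_{A^e}(\Omega^1,A\otimes A)$$
form a bimodule. We write $\theta(\omega)=\theta(\omega)'\otimes\theta(\omega)''$, so that $(a\theta b)(\omega)=\theta(\omega)'b\otimes a\theta(\omega)''$. Let $\Delta\in\mathbb D$ be the inclusion $\Omega^1\subset A\otimes A$, and put $T=T_A\mathbb D$.

For a graded algebra $B$, let $|b|$ be the class of $b$ in $B_\natural=B/[B,B]$. The Fock wheelgebra $F(B)$ has components
$$F_m(B)=\Bbbk[S_m]\otimes B^{\otimes m}\otimes\operatorname{Sym}(B_\natural).\tag{1}$$
Let $\mathcal D(A)$ be the wheelgebra of differential operators on $F(A)$, recalled in §2.

Let $\mathcal P$ be $F(T)$ with $\mathbb D$ placed in odd degree $1$, equipped with the wheeled Schouten bracket. A *generator* is an operator $D$ of degree $-1$ on $\mathcal P$ that commutes with permutations and contractions and satisfies
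$$D(uv)=D(u)v+(-1)^{\deg u}uD(v)-(-1)^{\deg u}\{u,v\}.\tag{2}$$
It is a *BV operator* if $D^2=0$.

### Previously known results

For smooth $A$, Ginzburg and Schedler proved the following [GS, Theorem 3.6.7 and §5.6].

1. The natural map $F(T)\to\operatorname{gr}\mathcal D(A)$ is an isomorphism, and $\mathcal D(A)$ is the enveloping wheelgebra of the vector fields.
2. A torsion-free bimodule connection $\nabla$ gives a generator $D_\nabla$, which squares to zero exactly when $\operatorname{tr}\nabla^2=0$. They call $A$ *wheeled Calabi–Yau* if it has a torsion-free bimodule connection with this property.
3. After formally inverting the element $1+\operatorname{rk}\mathbb D$, every generator comes from a *generalized* torsion-free connection.

Fernández and Herscovich [FH] corrected the categorical foundations and developed the wheeled Cartan calculus. Safonkin [Sa] proved a formality theorem for polydifferential operators on free algebras. Cyclic multiderivations were computed for smooth algebras by Van den Bergh [VdB] and studied for polynomial rings by Powell [P].

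Building on [AKKN], Taniguchi [T] showed that a flat $A^e$-connection on $\Omega^1$ gives a divergence cocycle, and noted that Chern classes obstruct flat connections. I know of no earlier computation of $\operatorname{gr}\mathcal D(A)$ for nonsmooth $A$, and no necessary and sufficient condition for a BV operator to exist.

### New results

Put $\mathbb D_\natural=\mathbb D/[A,\mathbb D]$. Multiplication in $A$ gives a map $\mathbb D_\natural\to\operatorname{Der}A$. Define
$$G(A)=F(T)\otimes_{\operatorname{Sym}\mathbb D_\natural}\operatorname{Sym}(\operatorname{Der}A).$$
For smooth $A$ we have $\mathbb D_\natural=\operatorname{Der}A$, so $G(A)=F(T)$.

**Theorem A.**

(a) If $\mathbb D$ is a projective bimodule, the natural map $G(A)\to\operatorname{gr}\mathcal D(A)$ is an isomorphism. Moreover, $\mathcal D(A)$ is the enveloping wheelgebra of the vector fields on $F(A)$.

(b) The bimodule $\mathbb D$ is projective for each of the following:

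- smooth algebras;
- algebras with $\operatorname{Ext}^i_{A^e}(A,A^e)=0$ for $i=0,1$, in particular twisted or untwisted Calabi–Yau algebras of dimension at least $2$;
- commutative domains of Krull dimension at least $2$;
- group algebras of finitely presented groups;
- finite free products of such algebras.

(c) For any $A$, the uncorrected map $F(T)\to\operatorname{gr}\mathcal D(A)$ is injective if and only if $A$ is smooth.

Next put $\mathrm{DR}=(\Omega A)_\natural$, with cohomology $H^\bullet$, and put $\mathcal A=F_0(\Omega A)=\operatorname{Sym}\mathrm{DR}$. The dg algebra $\Omega A\otimes(\Omega A)^{\rm op}$ has $A^e$ in degree zero. It carries a graded trace commuting with $d$, namely
$$t(u\otimes v)=|u|\,|v|\in\operatorname{Sym}^2\mathrm{DR}.$$
For a projective bimodule $P\cong(A^e)^Nq$, with $q$ an idempotent matrix, set
$$\mathfrak c(P)=[\,t\operatorname{tr}(q\,dq\,dq)\,]\in H^2(\operatorname{Sym}^2\mathrm{DR})=(H^0\otimes H^2)\oplus\Lambda^2H^1.$$
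By Karoubi's Chern–Weil theory [Ka, Ch. I], this is an additive function on $K_0(A^e)$, natural in $A$. For smooth $A$ put $\mathfrak c_A=\mathfrak c(\Omega^1)$.

**Theorem B.** Let $A$ be smooth.

(a) Every generator equals $D_\nabla$ for a generalized torsion-free connection $\nabla$. No localization is needed.

(b) The following are equivalent:

1. $\mathcal P$ has a BV operator.
2. $A$ is wheeled Calabi–Yau.
3. $\mathfrak c_A=0$.

(c) In that case the BV operators form a torsor under the closed elements $\alpha\in\mathcal A^1$, acting by $D\mapsto D+i_\alpha$. Modulo exact $\alpha$, they form a torsor under $\operatorname{Sym}(H^0)\otimes H^1$.

Condition 2 asks for an ordinary bimodule connection. Producing one is the main difficulty, and is done in §5.

**Theorem C.**

(a) If $A$ is wheeled Calabi–Yau, the Euler form $\langle M,N\rangle=\dim\operatorname{Hom}_A(M,N)-\dim\operatorname{Ext}^1_A(M,N)$ on finite-dimensional modules is symmetric.

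(b) The path algebra of a finite quiver is wheeled Calabi–Yau over $\Bbbk$ if and only if, for all vertices $i,j$, there are equally many arrows $i\to j$ and $j\to i$.

(c) The group algebra of every finitely generated virtually free group is wheeled Calabi–Yau.

(d) The coordinate ring of a smooth connected affine complex curve is wheeled Calabi–Yau if and only if the curve has genus zero.

Thus a punctured elliptic curve has no wheeled BV operator, although its canonical bundle is trivial. Part (b) does not conflict with the quiver theorem of [GS, §5.7], which uses derivations relative to the span of the vertex idempotents. Here everything is over $\Bbbk$, as in their general theorems.

## 2. Index calculus

We use explicit definitions, so no monoidal structure on wheelspaces is needed (compare [FH]).

The space $F(B)$ is spanned by monomials in graded commuting symbols $b^i_j$, linear in $b\in B$. Indices are formal labels. Each occurs at most once as an upper index and at most once as a lower index. An index occurring in both positions is *contracted* and may be renamed. The defining relation is
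$$b^i_l\,c^l_j=(bc)^i_j,$$
and $b^i_i=|b|$. The component $F_m(B)$ has $m$ free upper and $m$ free lower indices. Multiplying along strands and loops gives the normal form (1). Since indices are named, we do not display permutations.

An *operator of arity $m$* is a family of linear maps $D:F_r(A)\to F_{m+r}(A)$ that commutes with renaming and contracting the indices of its argument. Put $[D,f](g)=D(fg)-fD(g)$. The zero operator has order $\le-1$, and $D$ has order $\le n$ if every $[D,f]$ has order $\le n-1$.

The operators of finite order form $\mathcal D(A)$. They can be composed, and their own indices can be contracted. The usual induction shows that $\operatorname{gr}\mathcal D(A)$ is commutative.

A *vector field* is an operator satisfying the Leibniz rule. By the presentation above, vector fields of arity $m$ correspond to derivations $A\to F_{m+1}(A)$, where $A$ acts on the last pair of indices. Every $\delta\in\operatorname{Der}A$ is a vector field of arity $0$. Every $\theta\in\mathbb D$ gives one of arity $1$:
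$$\theta^i_j(a^k_l)=(\theta(a)')^k_j\,(\theta(a)'')^i_l.\tag{3}$$
These satisfy $(a\theta b)^i_j=a^i_u\,b^v_j\,\theta^u_v$, and $\theta^i_i$ is the derivation $a\mapsto\theta(a)'\theta(a)''$. They therefore define the natural map
$$\Phi:G(A)\to\operatorname{gr}\mathcal D(A).$$

One-forms in $F(\Omega A)$ pair with vector fields by $(f\,dg)(X)=fX(g)$.

## 3. Proof of Theorem A

Since $A$ is finitely generated, $\operatorname{Der}(A,-)$ commutes with direct sums. Hence the map
$$\mathbb D\otimes_{A^e}Q\to\operatorname{Der}(A,Q),\qquad \theta\otimes w\mapsto\big(a\mapsto\theta(a)'w\,\theta(a)''\big)\tag{4}$$
is bijective for every **projective** bimodule $Q$. Indeed, it is bijective for $Q=A^e$, and bijectivity passes to sums and summands.

### Part (a)

**Symbols.** We start from the symbol map, as in [GS]. If $D$ has arity $m$ and order $\le n$, then $[\dots[D,f_1],\dots,f_n]$ is multiplication by an element $\sigma(D)(f_1,\dots,f_n)$. This expression is symmetric, is a derivation in each $f_s$, and commutes with contractions in each $f_s$. So it is determined by its values on $A\subset F_1(A)$, and we get an injection
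$$\sigma:\operatorname{gr}_n\mathcal D(A)_m\hookrightarrow E^{S_n}.$$
Here $E$ is the space of maps $A^{\otimes n}\to F_{m+n}(A)$ that are derivations in the $s$-th argument for the action on the $(m+s)$-th pair of indices, for every $s$.

**Decomposing $E$.** A permutation in $S_{m+n}$ specifies $m+n$ strands, each running from an upper index to a lower index. For $s=1,\dots,n$, join the two indices of the $(m+s)$-th pair by a *junction* labelled $s$. The strands then assemble into $m$ open chains and some cycles. At a junction between consecutive strands carrying $u$ and $v$, the bimodule action is $a(u\otimes v)b=ub\otimes av$.

Let $C_\ell$ be the space of multiderivations $A^{\otimes\ell}\to A^{\otimes(\ell+1)}$ for a chain with $\ell$ junctions. It is a bimodule by multiplication at the two ends. Let $Z_\ell$ be the space of multiderivations $A^{\otimes\ell}\to A^{\otimes\ell}$ for a cycle with $\ell$ junctions. In particular $C_0=A$ and $Z_1=\operatorname{Der}A$.

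We have $\operatorname{Der}(A,Q\otimes W)=\operatorname{Der}(A,Q)\otimes W$ for any bimodule $Q$ and vector space $W$. Therefore
$$E=\bigoplus_{S_{m+n}}\ \bigotimes_{\text{chains}}C_\ell\ \otimes\bigotimes_{\text{cycles}}Z_\ell\ \otimes\operatorname{Sym}A_\natural.\tag{5}$$

**Chains.** We claim that the map $\mathbb D^{\otimes_A\ell}\to C_\ell$ sending $\theta_1\cdots\theta_\ell$ to
$$(a_1,\dots,a_\ell)\mapsto\theta_1(a_1)''\otimes\theta_1(a_1)'\theta_2(a_2)''\otimes\dots\otimes\theta_\ell(a_\ell)'\tag{6}$$
is bijective. Singling out the last argument gives $C_\ell=\operatorname{Der}(A,C_{\ell-1}\otimes A)$, with action $a(w\otimes z)b=wb\otimes az$.

A tensor product over $A$ of projective bimodules is projective. So, by induction, $C_{\ell-1}$ is a projective right module, and $C_{\ell-1}\otimes A$ is a projective bimodule. Now (4) gives $C_\ell=C_{\ell-1}\otimes_A\mathbb D$, which proves the claim.

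**Cycles.** Cutting a cycle at its last junction gives $Z_\ell=\operatorname{Der}(A,C_{\ell-1})$. For $\ell\ge2$ the bimodule $C_{\ell-1}$ is projective, so (4) gives
$$Z_\ell\cong\mathbb D^{\otimes_A\ell}/[A,\mathbb D^{\otimes_A\ell}].$$
This isomorphism is (6) followed by multiplying the last tensor factor into the first. It therefore commutes with cyclic rotation. Thus the coinvariants $(Z_\ell)_{\mathbb Z/\ell}$ are the degree $\ell$ part of $T_\natural$ for all $\ell\ge2$.

**Conclusion.** The group $S_n$ acts on (5) by relabelling the junctions. The stabilizer of a configuration rotates its cycles and permutes cycles of equal length. Hence the space of coinvariants $E_{S_n}$ is the degree $n$ part of
$$\Bbbk[S_m]\otimes T^{\otimes m}\otimes\operatorname{Sym}\big(A_\natural\oplus\operatorname{Der}A\oplus T_\natural^{\ge2}\big)=G(A)_m.$$

The symbol of a product of vector fields $X_1\cdots X_n$ is $\sum_{\pi\in S_n}\prod_sX_{\pi(s)}(a_s)$, and symbols commute with contractions. Contracting the fields (3) along a chain gives exactly (6). So $\sigma\circ\Phi$ is the norm map $E_{S_n}\to E^{S_n}$, which is bijective in characteristic zero. Since $\sigma$ is injective, $\Phi$ is bijective.

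Finally, let $U$ be the enveloping wheelgebra of the vector fields over $F(A)$. The relations following (3) hold in $U$, so $\Phi$ factors as $G(A)\to\operatorname{gr}U\to\operatorname{gr}\mathcal D(A)$. By the case $n=1$, the image of the first map contains all vector fields, so that map is surjective. Both maps are therefore bijective, and $U\cong\mathcal D(A)$.

### Part (b)

If $A$ is smooth, $\mathbb D$ is the dual of a finitely generated projective module.

In general there is an exact sequence
$$0\to\operatorname{Ext}^0_{A^e}(A,A^e)\to A^e\to\mathbb D\to\operatorname{Ext}^1_{A^e}(A,A^e)\to0.$$
If both Ext groups vanish, $\mathbb D$ is free on $\Delta$.

**Domains.** Choose algebraically independent $x,y\in A$. The algebra $A$ is torsion-free, hence flat, over $\Bbbk[x]$. So $x\otimes1-1\otimes x$ is a nonzerodivisor in $A\otimes A$.

The quotient $A\otimes_{\Bbbk[x]}A$ is flat over $\Bbbk[x]$. It therefore embeds in $A_K\otimes_KA_K$, where $K=\Bbbk(x)$ and $A_K=A\otimes_{\Bbbk[x]}K$. There $y\otimes1-1\otimes y$ is a nonzerodivisor, by the same argument over $K$. Thus the diagonal ideal contains a regular sequence of length two, and both Ext groups vanish.

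**Free products.** Let $R\to S$ be a ring map with $S$ free as a left $R$-module. For a finitely generated $R$-module $M$,
$$\operatorname{Hom}_S(S\otimes_RM,S)=\operatorname{Hom}_R(M,R)\otimes_RS.\tag{7}$$
The bimodule $\Omega^1(A_1*A_2)$ is the direct sum of the bimodules induced from $\Omega^1A_1$ and $\Omega^1A_2$. Since $(A_1*A_2)^e$ is free over each $A_i^e$, formula (7) shows that projectivity of $\mathbb D$ passes to free products.

**Groups.** Let $A=\Bbbk\Gamma$, with augmentation ideal $I_\Gamma$. The bimodule $\Omega^1$ is induced from $I_\Gamma$ along the diagonal $\Gamma\to\Gamma\times\Gamma$. By (7), it suffices to show that $I_\Gamma$ has projective dual.

This is clear if $\Gamma$ is finite. If $\Gamma$ is finitely generated with one end, then $H^0(\Gamma,\Bbbk\Gamma)=H^1(\Gamma,\Bbbk\Gamma)=0$, so the dual is $\Bbbk\Gamma$.

By Dunwoody's accessibility theorem [Du, DD], a finitely presented group acts without inversions on a tree with finite quotient, finite edge stabilizers, and finitely generated vertex stabilizers having at most one end. The tree gives an exact sequence
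$$0\to\bigoplus_e\Bbbk[\Gamma/\Gamma_e]\to\bigoplus_v\Bbbk[\Gamma/\Gamma_v]\to\Bbbk\to0,\tag{8}$$
whose first term is finitely generated projective. The kernel of $\bigoplus_v\Bbbk\Gamma\to\Bbbk$ is therefore
$$L\cong\bigoplus_v(\Bbbk\Gamma\otimes_{\Bbbk\Gamma_v}I_{\Gamma_v})\oplus\bigoplus_e\Bbbk[\Gamma/\Gamma_e].$$
By (7), $L$ has projective dual. By Schanuel's lemma, $I_\Gamma$ is a summand of $L\oplus\Bbbk\Gamma$, so it too has projective dual.

### Part (c)

If $A$ is smooth, apply (a). Conversely, $|\Delta|$ acts as the derivation $a\mapsto a-a=0$. Injectivity therefore forces $\Delta=\sum_s(\theta_sa_s-a_s\theta_s)$ for some $\theta_s\in\mathbb D$ and $a_s\in A$. Evaluating on $\omega\in\Omega^1$ gives
$$\omega=\sum_s\theta_s(\omega)'\,da_s\,\theta_s(\omega)''.$$
By the dual basis lemma, $\Omega^1$ is projective. ∎

**Remark.** The hypothesis in (a) cannot simply be dropped. For $A=\Bbbk[x]/(x^2)$, the bimodule $\mathbb D$ has basis $\Delta,x\Delta$, with $x\Delta=-\Delta x$. The character $x\mapsto0$, $\Delta\mapsto1$ of $T$ shows that $|\Delta^3|\neq0$. Its image in $Z_3=\operatorname{Der}(A,C_2)$ is $a\mapsto[a,\Delta^2]=0$, so $\Phi$ is not injective.

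## 4. Generators and their squares

From now on $A$ is smooth. The degree one part of $\mathcal P$ consists of the vector fields, with $\{X,f\}=X(f)$ and $\{X,Y\}=[X,Y]$.

### A frame

Choose generators $x_1,\dots,x_N$ of $A$. By projectivity there are $\theta_s\in\mathbb D$ with
$$\omega=\sum_s\theta_s(\omega)'\,dx_s\,\theta_s(\omega)''\qquad(\omega\in\Omega^1).\tag{9}$$
For a composite index $\mu=(s,j,i)$, put $x^\mu=(x_s)^j_i$ and $\xi_\mu=(\theta_s)^i_j$. A repeated $\mu$ means summation over $s$ and contraction of $i$ and $j$. Write $X^\mu=X(x^\mu)$. By (3), equation (9) gives
$$\omega=\omega(\xi_\mu)\,dx^\mu,\qquad X=X^\mu\xi_\mu.$$
In particular, a form vanishes if all its values on vector fields vanish.

The matrix $p^\mu_\nu=\xi_\nu(x^\mu)$ satisfies
$$p^2=p,\qquad p^\mu_\nu X^\nu=X^\mu,\qquad p^\mu_\nu\xi_\mu=\xi_\nu.$$
The matrix $q_{sr}=\theta_r(dx_s)\in A^e$ is idempotent, and $\Omega^1\cong(A^e)^Nq$.

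One obtains $p$ from $q$ by replacing $u\otimes v$ with $u^k_jv^i_l$, regarded as a matrix with row $(k,l)$ and column $(j,i)$. This substitution is multiplicative on $\Omega A\otimes(\Omega A)^{\rm op}$, commutes with $d$, and has trace $|u||v|$. Hence
$$\kappa_0:=\operatorname{tr}(p\,dp\,dp)=t\operatorname{tr}(q\,dq\,dq)$$
represents $\mathfrak c_A$.

### Connections

By duality [GS, §§4.6–4.7; CQ], a torsion-free bimodule connection is a pair of maps $\nabla_\ell,\nabla_r:\Omega^1\to\Omega^2$ such that $\nabla_\ell-\nabla_r=d$ and
$$\nabla_\ell(a\omega b)=a(\nabla_\ell\omega)b+da\,\omega b,\qquad \nabla_r(a\omega b)=a(\nabla_r\omega)b+a\omega\,db.$$
Any two such pairs differ by $(\gamma,\gamma)$, and every $\gamma\in\operatorname{Hom}_{A^e}(\Omega^1,\Omega^2)$ is allowed.

For $\alpha,\beta\in\Omega^1$ write $(\alpha\beta)^k_l[Y,X]=\alpha^k_u(Y)\beta^u_l(X)$. The associated covariant derivative on one-forms is
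$$(\nabla_Y\omega)(X)=(\nabla_\ell\omega)[Y,X]+(\nabla_r\omega)[X,Y].\tag{10}$$
On vector fields it is given by $\omega(\nabla_YX)=Y(\omega(X))-(\nabla_Y\omega)(X)$.

*Generalized* torsion-free connections allow us to add to $\nabla_YX$ any symmetric, $F(A)$-bilinear, vector-field-valued term $\Theta(Y,X)$ compatible with contractions. In the notation of [GS], one adds half of $\Theta$ to each of $\nabla_\ell$ and $\nabla_r$.

In both cases $D_\nabla=i_{dx^\mu}\nabla_{\xi_\mu}$. This is a generator. Indeed, its failure to be a derivation is a biderivation, equal to $X(f)$ on $(X,f)$ and to $\nabla_XY-\nabla_YX=[X,Y]$ on $(X,Y)$.

Differentiating (9) shows that
$$\nabla^0_\ell\omega=\sum_sd(\theta_s(\omega)')\,dx_s\,\theta_s(\omega)'',\qquad \nabla^0_r\omega=\sum_s\theta_s(\omega)'\,dx_s\,d(\theta_s(\omega)'')$$
define a torsion-free bimodule connection. By (10), $\nabla^0_YX=Y(X^\mu)\xi_\mu$. Its generator $D_0$ therefore satisfies
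$$D_0X=\xi_\mu(X^\mu).$$

**Proposition 1.** Every generator is $D_0+i_\alpha$ for a unique $\alpha\in\mathcal A^1$, and every $\alpha$ occurs. This generator is a BV operator if and only if $\kappa_0+d\alpha=0$.

*Proof.* By (2), $D$ is a generator exactly when $D-D_0$ is a derivation of degree $-1$. Such a derivation kills $F(A)$. It is therefore the contraction $i_\alpha$ with $\alpha=(D-D_0)(\xi_\mu)\,dx^\mu$.

For a generator $D$, Koszul's computation [Ko, §1] identifies the triple commutators of $D^2$ with the Jacobiator of the bracket, up to sign. That computation uses only (2) and the Leibniz rule, so it applies with indices. Thus $D^2$ has order $\le2$, and is determined by its values on products of at most two symbols $a^i_j$ or $\theta^i_j$.

As $D^2$ has degree $-2$, it vanishes if and only if it kills all products of two vector fields. By (2),
$$-D^2(XY)=\kappa_D(X,Y):=X(DY)-Y(DX)-D[X,Y].$$
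Cartan's formula gives $\kappa_{D_0+i_\alpha}=\kappa_{D_0}+d\alpha$. It remains to prove that $\kappa_{D_0}=\kappa_0$.

Put $(J_X)^\mu_\nu=\xi_\nu(X^\mu)$. Then $[X,\xi_\nu]^\mu=(X(p)-J_X)^\mu_\nu$. The frame identities give
$$J_Xp=J_X,\qquad(1-p)J_X=(1-p)X(p),\qquad pX(p)=X(p)(1-p).$$
Hence
$$\operatorname{tr}(X(p)J_Y)=\operatorname{tr}(pX(p)J_Y)=\operatorname{tr}(X(p)(1-p)Y(p))=\operatorname{tr}(pX(p)Y(p)).$$
Using $\operatorname{tr}(J_XJ_Y)=\operatorname{tr}(J_YJ_X)$, we obtain
$$\begin{aligned}\kappa_{D_0}(X,Y)&=[X,\xi_\mu](Y^\mu)-[Y,\xi_\mu](X^\mu)\\&=\operatorname{tr}(X(p)J_Y)-\operatorname{tr}(Y(p)J_X)=\kappa_0(X,Y).\qquad∎\end{aligned}$$

### Changing the connection

For $\theta\in\mathbb D$ and $\alpha,\beta\in\Omega^1$, consider the bimodule map $\gamma(\omega)=\theta(\omega)'\alpha\beta\,\theta(\omega)''$. By (3) and (10), subtracting $(\gamma,\gamma)$ from a bimodule connection adds to $\nabla_YX$ the term
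$$\big(\alpha^j_u(Y)\beta^u_i(X)+\alpha^j_u(X)\beta^u_i(Y)\big)\theta^i_j.$$
Its trace in $Y$ is obtained by substituting $\theta^i_j$ for $Y$ in the coefficient. By (3), the generator changes by contraction with
$$\tau(\theta,\alpha,\beta)=|\theta(\alpha)'|\otimes|\theta(\alpha)''\beta|+|\theta(\beta)''|\otimes|\alpha\,\theta(\beta)'|.\tag{11}$$
This element lies in $A_\natural\otimes\mathrm{DR}^1$, the degree one part of $\operatorname{Sym}^2\mathrm{DR}\subset\mathcal A$.

## 5. The trace lemma

**Lemma 2.** The elements $\tau(\theta,\alpha,\beta)$ span $A_\natural\otimes\mathrm{DR}^1$.

*Proof.* Let $\varphi$ be a linear functional killing all of them. We show that $\varphi=0$. Let $J$ be the ideal generated by $[A,A]$, put $B=A/J$, and let $\Omega_B$ be the module of Kähler differentials of $B$.

**Step 1: $\varphi$ factors through $B\otimes\Omega_B$.** Write $\varphi(a,b,c)=\varphi(|a|\otimes|b\,dc|)$. Taking $\theta=\Delta$, $\alpha=a\,db$ and $\beta=(dc)e$ in (11) gives
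$$\varphi(ab,e,c)-\varphi(a,eb,c)+\varphi(e,ca,b)-\varphi(ce,a,b)=0\tag{12}$$
for all $a,b,c,e\in A$. Put
$$\psi(b,c)=\varphi(1,b,c),\quad\chi(a,c)=\varphi(a,1,c),\quad\lambda=\chi-\psi,\quad\rho=\chi+\psi.$$
Call a function *tracial* in an argument if it kills $[A,A]$ there. Both $\varphi$ and $\chi$ are tracial in the first argument.

Setting $a=e=1$ in (12) shows that $\lambda$ is symmetric. Setting $e=1$ gives
$$\varphi(a,b,c)+\varphi(c,a,b)=\chi(ab,c)+\psi(ca,b).\tag{13}$$
Setting $a=1$ in (12), and renaming $(b,e,c)$ as $(c,a,b)$, shows that the left side of (13) also equals $\chi(ba,c)+\psi(ac,b)$. So $\psi$ is tracial in the first argument. It follows that $\rho$ is tracial in the first argument and $\lambda$ in both.

An alternating sum of the three cyclic rotations of (13) gives
$$2\varphi(a,b,c)=\rho(ab,c)-\lambda(ca,b)+\lambda(bc,a).\tag{14}$$
Substitute (14) into (12). The eight $\lambda$-terms cancel in pairs, because $\lambda$ is symmetric and tracial. What remains is
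$$\rho(a[b,e],c)=\rho(a[c,e],b).$$
So $\rho(a[b,e],c)$ is symmetric in $b,c$. It is antisymmetric in $a,b$, because $|a[b,e]|=-|b[a,e]|$. A trilinear form with both properties is zero. Thus $\rho(J,A)=0$.

Now put $a=[u,v]$ in (14). This gives $\lambda(c[u,v],b)=0$, so $\lambda$ vanishes on $J$ in either argument. By (14) again, $\varphi(a,b,c)=0$ whenever $a$ or $b$ lies in $J$. Finally,
$$\mathrm{DR}^1/|J\,dA|=B\otimes_{A^e}\Omega^1=\Omega_B,$$
which completes Step 1.

**Step 2: $\varphi$ factors through $\Omega_B$.** Regard $M=B\otimes\Omega_B$ as a $B\otimes B$-module. Let $I$ be the diagonal ideal, so that $M/IM=\Omega_B$. Let $\mathfrak t\subset B\otimes B$ be the ideal spanned by the images of all $\theta(\alpha)$.

Taking $\theta=\Delta$ shows that $I\subset\mathfrak t$. Equation (9) shows that $\mathfrak t(M/IM)=M/IM$. Hence $\mathfrak tM=M$.

For $f\in A$, the second terms of $\tau(\theta,f\alpha,\beta)$ and $\tau(\theta,\alpha f,\beta)$ agree in $M$. The difference of these two elements in $M$ is therefore
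$$(f\otimes1-1\otimes f)\cdot\theta(\alpha)\cdot(1\otimes\beta).$$
Such differences span $I\mathfrak tM=IM$. So $\varphi$ kills $IM$.

**Step 3: $\varphi=0$.** By (9), $\Omega_B$ is finitely generated projective, and the image of $\sum_s\tau(\theta_s,dx_s,\beta)$ in $\Omega_B$ is $(r+1)\beta$. Here
$$r=\sum_s\theta_s(x_s)'\theta_s(x_s)''\in B$$
is the trace of the identity of $\Omega_B$. Locally on $\operatorname{Spec}B$, it is a nonnegative integer. So $r+1$ is a unit of $B$, and $\varphi=0$. ∎

## 6. Proof of Theorem B

**(a)** Let $W\subset\mathcal A^1$ be the set of traces $X\mapsto dx^\mu(\Theta(\xi_\mu,X))$ of symmetric tensors $\Theta$. By Proposition 1, we must show that $W=\mathcal A^1$.

The set $W$ is a $\operatorname{Sym}(A_\natural)$-submodule. By Lemma 2, it contains $\operatorname{Sym}^{\ge1}(A_\natural)\otimes\mathrm{DR}^1$. For any $\alpha\in\mathcal A^1$, the tensor $\Theta(Y,X)=\alpha(Y)X+\alpha(X)Y$ used in [GS] has trace $\alpha+(\operatorname{tr}p)\alpha$. Since $\operatorname{tr}p\in\operatorname{Sym}^2(A_\natural)$, the second summand lies in $W$. Hence $\alpha\in W$.

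**(b)** The implication $2\Rightarrow1$ is immediate.

For $1\Rightarrow3$, Proposition 1 gives $\alpha$ with $\kappa_0+d\alpha=0$. The differential preserves each summand $\operatorname{Sym}^w\mathrm{DR}$ of $\mathcal A$, and $\kappa_0$ lies in the summand $w=2$. Projecting to that summand gives $\mathfrak c_A=0$.

For $3\Rightarrow2$, choose $\alpha\in A_\natural\otimes\mathrm{DR}^1$ with $\kappa_0+d\alpha=0$. By Lemma 2 and (11), there is an ordinary torsion-free bimodule connection $\nabla$ with $D_\nabla=D_0+i_\alpha$. By Proposition 1, $D_\nabla^2=0$.

**(c)** The first assertion follows from Proposition 1. In characteristic zero, $H(\mathcal A)=\operatorname{Sym}H^\bullet$, whose degree one part is $\operatorname{Sym}(H^0)\otimes H^1$. ∎

## 7. Proof of Theorem C

For an idempotent $e$, let $h(e)\in H^2$ be the class of $|e\,de\,de|$. Given idempotents $e,f$, take $q=e\otimes f$. The mixed terms in $q\,dq\,dq$ vanish because $e(de)e=f(df)f=0$. The graded opposite product contributes one sign, so
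$$\mathfrak c(Ae\otimes fA)=|f|\,h(e)-|e|\,h(f).\tag{15}$$
This is antisymmetric in $e,f$. In particular it vanishes for $e=f$.

If $0\to P_1\to P_0\to A\to0$ is a resolution by finitely generated projective bimodules, Schanuel's lemma gives
$$\mathfrak c_A=\mathfrak c(P_1)-\mathfrak c(P_0).\tag{16}$$

**(a)** We may assume $M,N\ne0$. Map $A$ to $S=\operatorname{End}_\Bbbk M\times\operatorname{End}_\Bbbk N$, with central idempotents $\varepsilon=(1,0)$ and $\varepsilon'=(0,1)$.

There are four simple $S$-bimodules, each of the form $Se\otimes fS$. The multiplicity of $\operatorname{Hom}_\Bbbk(N,M)$ in $S\otimes_A\Omega^1\otimes_AS$ is
$$\dim\operatorname{Der}(A,\operatorname{Hom}_\Bbbk(N,M))=\dim M\dim N-\langle N,M\rangle.$$
The bimodule $S\varepsilon\otimes\varepsilon'S$ is a sum of $\dim M\dim N$ copies of this simple bimodule. By (15), the image of $\mathfrak c_A$ is therefore
$$\frac{\langle M,N\rangle-\langle N,M\rangle}{\dim M\dim N}\,\big(|\varepsilon'|h(\varepsilon)-|\varepsilon|h(\varepsilon')\big).$$
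The classes $|\varepsilon|$ and $|\varepsilon'|$ are linearly independent, so it suffices to show that $h(\varepsilon)\ne0$.

Let $V$ be the super $S$-module with even part $M^{\dim N}$ and odd part $N^{\dim M}$. These have equal dimension, so $V$ has an odd linear involution $\Pi$. As in Connes' character of a Fredholm module, consider the functional
$$s_0\,ds_1\,ds_2\mapsto\operatorname{str}(s_0[\Pi,s_1][\Pi,s_2]).$$
It kills graded commutators and exact forms, since both are sent to supercommutators. Its value on $\varepsilon\,d\varepsilon\,d\varepsilon$ is $-\dim M\dim N\neq0$.

**(b)** Necessity follows from (a), applied to the simple modules at the vertices. For sufficiency, use the standard resolution, in which $P_0=\bigoplus_iAe_i\otimes e_iA$ and $P_1$ has one summand $Ae_j\otimes e_iA$ for each arrow $i\to j$. By (15) and (16), the vertices and loops contribute zero, and opposite arrows cancel.

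**(c)** The vanishing of $\mathfrak c_A$ can be tested after extending scalars, so assume $\Bbbk$ is algebraically closed. A finitely generated virtually free group acts on a tree with finite quotient and finite stabilizers [DD].

Inducing (8) along the diagonal resolves $A$ by sums of bimodules $A\otimes_{\Bbbk K}A$ with $K$ a finite subgroup. By Wedderburn's theorem, each of these is a sum of bimodules $Ae\otimes eA$. So $A$ is smooth, and (15) and (16) give $\mathfrak c_A=0$.

**(d)** Let $A=\mathcal O(C)$, and let $\bar C$ be the smooth completion of $C$, of genus $g$. The bimodule $\Omega^1$ is the invertible ideal of the diagonal in $C\times C$. If $g=0$, then $C$ is open in the affine line. This ideal is then principal, so $\mathfrak c_A=0$.

In general, map $\Omega A$ to the ordinary de Rham complex of $C$. Then $\operatorname{tr}(q\,dq\,dq)$ represents a nonzero scalar multiple of the class of the diagonal in
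$$H^2(C\times C)=H^1(C)\otimes H^1(C).$$
Up to sign, that class is the restriction of $\sum_{i=1}^g(a_i\otimes b_i-b_i\otimes a_i)$, where $a_i,b_i$ form a symplectic basis of $H^1(\bar C)$.

So $\mathfrak c_A$ maps to a nonzero scalar multiple of $\sum_ia_i\wedge b_i\in\Lambda^2H^1(C)$. Since $H^1(\bar C)\to H^1(C)$ is injective, this element is nonzero when $g>0$. ∎

## References

- [AKKN] A. Alekseev, N. Kawazumi, Y. Kuno, F. Naef, *The Goldman–Turaev Lie bialgebra and the Kashiwara–Vergne problem in higher genera*, arXiv:1804.09566.
- [CQ] J. Cuntz, D. Quillen, *Algebra extensions and nonsingularity*, J. Amer. Math. Soc. 8 (1995).
- [DD] W. Dicks, M. J. Dunwoody, *Groups acting on graphs*, Cambridge University Press, 1989.
- [Du] M. J. Dunwoody, *The accessibility of finitely presented groups*, Invent. Math. 81 (1985).
- [FH] D. Fernández, E. Herscovich, *Symplectic wheelgebras and noncommutative geometry*, arXiv:2501.17764.
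- [GS] V. Ginzburg, T. Schedler, *Differential operators and BV structures in noncommutative geometry*, Selecta Math. 16 (2010); arXiv:0710.3392.
- [Ka] M. Karoubi, *Homologie cyclique et K-théorie*, Astérisque 149 (1987).
- [Ko] J.-L. Koszul, *Crochet de Schouten–Nijenhuis et cohomologie*, Astérisque, hors série (1985).
- [P] G. Powell, *On double Poisson structures on commutative algebras*, arXiv:1603.07553.
- [Sa] N. Safonkin, *What is a double star-product?*, arXiv:2506.00699.
- [T] T. Taniguchi, *Non-commutative divergence and the Turaev cobracket*, arXiv:2403.16566.
- [VdB] M. Van den Bergh, *Double Poisson algebras*, Trans. Amer. Math. Soc. 360 (2008).
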